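\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\newcommand{\by}{{\bf y}}
\newcommand{\ba}{{\bf a}}
\begin{document}

\begin{center}
{\Large {\bf JUNCTION ANNIHILATION AND THE WIDTHS OF STRING TETRAQUARKS AND PENTAQUARKS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1.5 truecm

\begin{center}
{\bf ABSTRACT}
\end{center}

We calculate the tunnelling exponent for the decay of a static multiquark
state by junction annihilation in the effective theory of long $SU(3)$
strings. For a mirror-symmetric planar tetraquark, and for the corresponding
pentaquark with a pointlike diquark, it is given in closed form by elliptic
integrals and contains no parameter except the string tension $\sigma$. We
prove that no world sheet of any topology gives a smaller exponent. Other
tetraquark shapes obey two-sided bounds. Large states are exponentially
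narrow, but the exact exponent never exceeds $(4\ln2/\pi)\,\sigma a_1a_2$,
where $a_1$ and $a_2$ are the sizes of the quark and antiquark pairs.

\vskip 1cm

PACS. 12.39.Mk Glueball and nonstandard multi-quark/gluon states

\newpage

\section{Multiquark string networks}

In the string picture a tetraquark contains a junction $J$ and an
antijunction $\bar J$, while a pentaquark contains two $J$ and one $\bar J$
\cite{Artru,RV}. When the strings cannot break, such a state turns into two
mesons, or into a meson and a baryon, only if a $J\bar J$ pair annihilates.
Shabelski and Ryskin \cite{SR} described this step by a virtual
baryon--antibaryon loop and estimated that it lowers the width by about
$10^{-4}$, to some 20 keV. This was an order-of-magnitude estimate, and the
smallness of direct junction annihilation was assumed.

Rossi and Veneziano \cite{RV16} later examined the large-$N_c$ and
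strong-coupling arguments for this selection rule and concluded that a general
justification was still missing. On the lattice the double-Y flux tube is seen
\cite{OST}, it persists where two mesons have lower energy \cite{BCC}, and the
transition between the two has been studied \cite{BCOS}. Andreev
\cite{And} has calculated the energies of the competing configurations in a
holographic string model, and notes that the transition matrix elements
remain a challenge. Quark models often represent string rearrangement by a
factor $\exp(-\alpha\sigma{\cal S})$, where ${\cal S}$ is the spatial area
between the two configurations and $\alpha$ is adjustable \cite{Green}.

Here we calculate the suppression in a limit where it is under control. The
quarks are static, their separations are large compared with $\sigma^{-1/2}$,
and there are no light quarks to break the strings. The Euclidean action is
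then \cite{KZ}
\begin{equation}
\sigma\times(\mbox{area of the world sheet})+
M\times(\mbox{length of the junction lines})+\dots
\label{act}
\end{equation}
The junction mass $M$ is a subleading effect, which we include in Section~4.
No annihilation vertex is needed, because annihilation is a junction line
turning smoothly back in time.

By a network we mean any system of oriented strings which ends on the sources
and conserves flux modulo 3. It may contain any number of junctions and closed
loops. The tetraquark is the tree of Fig.~1a, with angles of $120^\circ$ and
total length $L_0$. A {\it decay path} is a piecewise smooth world sheet of
networks which is the static tree at early times and a static network shorter
than $L_0$ at late times. Let $S(T)$ be $\sigma$ times its excess area over the
static tree in the region $t<T$. We define
\begin{equation}
B=2\inf_{\rm paths}\ \sup_T S(T)\;.
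\label{Bdef}
\end{equation}

This is the WKB exponent in the width $\Gamma\sim e^{-B}$ \cite{BBW,Col}.
Indeed, if $L(T)$ is the length at time $T$, then
$dS/dT\ge\sigma[L(T)-L_0]$. Thus $S$ grows under the barrier, and from the
exit point the path can be completed at an arbitrarily small cost. Every
escape path therefore has action at least $B/2$, and in the planar case we
shall exhibit one which attains this value.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick] (-1.3,1)--(-0.72,0)--(-1.3,-1);
\draw[thick] (1.3,1)--(0.72,0)--(1.3,-1);
\draw[thick] (-0.72,0)--(0.72,0);
\node at (0,0.25) {$\ell$};
\node at (-1.5,0) {$a_1$};
\node at (1.5,0) {$a_2$};
\draw[thick] (2.7,1) parabola bend (4,0) (5.3,1);
\draw[thick] (2.7,-1) parabola bend (4,0) (5.3,-1);
\draw[thick] (6.7,1) parabola bend (8,0.32) (9.3,1);
\draw[thick] (6.7,-1) parabola bend (8,-0.32) (9.3,-1);
\foreach \x in {-1.3,2.7,6.7} \foreach \y in {-1,1}
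  \draw[fill=white] (\x,\y) circle (0.09);
\foreach \x in {1.3,5.3,9.3} \foreach \y in {-1,1}
  \draw[fill=black] (\x,\y) circle (0.09);
\node at (0,-1.4) {(a)};
\node at (4,-1.4) {(b)};
\node at (8,-1.4) {(c)};
\end{tikzpicture}
\caption{Sketch of the decay: the initial tree (a), the moment of annihilation
(b), and the exit from the barrier (c).}
\end{figure}

Let the central string, of length $\ell$, lie along the $x$ axis with its
middle at the origin, and let $\by$ denote the two transverse coordinates.
Until Section~4 the two legs at each junction have equal lengths. The quarks
are then at $(x_1,\pm\ba_1/2)$ and the antiquarks at $(x_2,\pm\ba_2/2)$. We
write $a_j=|\ba_j|$ and take the twist angle $\varphi$ between $\ba_1$ and
$\ba_2$ in $[0,\pi/2]$. With $c=1/2$ and $s=\sqrt3/2$,
\begin{equation}
x_1=-\frac\ell2-\frac{ca_1}{2s}\;,\quad
x_2=\frac\ell2+\frac{ca_2}{2s}\;,\quad
b=x_2-x_1\;,\quad L_0=b+s(a_1+a_2)\;.
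\end{equation}
Two straight meson strings have total length
$L_M=\sqrt{4b^2+|\ba_1-\ba_2|^2}$, and
\begin{equation}
L_0^2-L_M^2=4p^2(1-\rho^2)\;,\qquad
p=\sqrt{a_1a_2}\,\cos\frac\varphi2\;,\qquad \rho=\frac{s\ell}{p}\;.
\label{rho}
\end{equation}
The decay into two mesons is open for $0<\rho<1$, which we assume.

Our main result is that for the planar tetraquark, $\varphi=0$,
\begin{equation}
B=\sigma a_1a_2\,F(\rho)\;,
\label{main}
\end{equation}
where $F$ is given in terms of a parameter $0<k<1$ by
\begin{equation}
\rho=\frac2\pi\,kK'\;,\qquad
F=\frac4{\pi^2}\,k^2KK'+\frac1\pi\ln(1-k^2)\;.
\label{F}
\end{equation}
Here $K$ and $K'$ are the complete elliptic integrals of the first kind with
moduli $k$ and $k'=\sqrt{1-k^2}$. For any twist we prove
\begin{equation}
\sigma a_1a_2\,F\Big(\rho\cos\frac\varphi2\Big)\ \le\ B\ \le\
\sigma p^2F(\rho)\;,
\label{two}
\end{equation}
which reduces to Eq.~(\ref{main}) at $\varphi=0$. The upper bound is derived in
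Section~2 and the lower bound in Section~3.

We know of no earlier calculation of this exponent, although the tools are
old. Tunnelling solutions with junctions were used by Gorsky and Selivanov
\cite{GS} for branes in external fields. Replacing the area by a Dirichlet
integral goes back to Douglas \cite{Doug}, and conformal coordinates were
applied to films with a contact angle in Ref.~\cite{BLW}. Our junction lines
resemble the ``double hairpin'' of a related free boundary problem
\cite{HHP}. Section~3 begins with a variant of Steiner symmetrization.

\section{World sheet of junction annihilation}

Let us first collect some facts about the rectangle $|\xi|<1/2$,
$|\eta|<\tau/2$. Let $h_2$ be the bounded harmonic function equal to 1 on the
right side and to 0 on the other three, and let
$h_1(\xi,\eta)=h_2(-\xi,\eta)$. With sums over odd $n=2m+1\ge1$,
\begin{equation}
h_2=\sum_n\frac{4(-1)^m}{n\pi}\cos\frac{n\pi\eta}\tau\;
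\frac{\sinh[n\pi(\xi+1/2)/\tau]}{\sinh(n\pi/\tau)}\;.
\end{equation}
The maximum principle, applied to $h_2(\xi+\epsilon,\eta)-h_2(\xi,\eta)$, gives
$\partial_\xi h_2>0>\partial_\xi h_1$ in the interior.

Define $k$ by $\tau=K/K'$. The flux of $h_2$ through the left side and its
slope at the centre are
\begin{align}
g(\tau)&=\sum_n\frac{8}{n\pi\sinh(n\pi/\tau)}=-\frac1\pi\ln(1-k^2)\;,
\label{g}\\
\gamma(\tau)&=\frac2\tau\sum_n\frac{(-1)^m}{\sinh(n\pi/2\tau)}
=\frac2\pi\,kK'\;.
\end{align}
The first sum follows from Jacobi's product
$k'=\prod_n[(1-q^n)/(1+q^n)]^4$ with $q=e^{-\pi/\tau}$, and the second from
the Fourier series of ${\rm sn}\,K=1$ \cite{WW}. Legendre's relation gives
$d\tau/dk=\pi/(2kk'^2K'^2)$, so that $dg/d\tau=\gamma^2$. Moreover
\begin{equation}
\gamma=\frac2\pi\int_0^{\pi/2}
\frac{d\theta}{\sqrt{\sin^2\theta+k^{-2}\cos^2\theta}}
\end{equation}
increases from 0 to 1. Hence Eq.~(\ref{F}) is equivalent to
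\begin{equation}
F(\rho)=\max_{\tau>0}\,[\rho^2\tau-g(\tau)]\;,
\label{leg}
\end{equation}
and the maximum lies at $\gamma(\tau)=\rho$.

For harmonic $f$ the function $Df=\partial_\xi f-i\partial_\eta f$ is
holomorphic. The product $Dh_1\,Dh_2$ is real on all four sides. At each
corner one factor has a simple pole and the other has a zero, so the product
is bounded and therefore constant. Its value at the centre gives
\begin{equation}
Dh_1\,Dh_2=-\gamma^2\;.
\label{prod}
\end{equation}

Now consider a world sheet which tends to the tree exponentially as
$t\to\pm\infty$ and has the following form. Over a part of the strip
$x_1<x<x_2$ of the $(x,t)$ plane there are two sheets $\pm\by(x,t)$. They meet
at $\by=0$ along the junction lines, and a single flat sheet covers the rest of
the strip. Call the sheet $+\by$ by $\Sigma$. It is bounded by the junction
lines and by the source lines $C_1$, $C_2$, on which $\by=\ba_j/2$.

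Let $h_j$ now be the bounded harmonic function on $\Sigma$, in the induced
metric, which equals 1 on $C_j$ and 0 on the rest of the boundary. We put
\begin{equation}
v=\frac{a_2h_2-a_1h_1}2\;,\quad
{\bf Y}=\frac{\ba_1h_1+\ba_2h_2}2\;,\quad
P=cx+sv\;,\quad \chi=sx-cv\;.
\label{defs}
\end{equation}
Note that $\chi=-s\ell/2$ on $C_1$ and $\chi=s\ell/2$ on $C_2$.

During a long time interval $\Theta$ the total area is
$2\int_\Sigma dA+b\Theta-\int_\Sigma dx\wedge dt$, while Stokes' theorem gives
$\int_\Sigma dv\wedge dt=(a_1+a_2)\Theta/2$. Subtracting $L_0\Theta$, we find
the total excess action
\begin{equation}
W=2\sigma\int_\Sigma(dA-dP\wedge dt)\;.
\end{equation}
In the induced metric $|dx|^2+|d\by|^2+|dt|^2=2$. Also
$|dx|^2+|dv|^2=|dP|^2+|d\chi|^2$ and
$dP\wedge dt=\langle *dP,dt\rangle\,dA$, where $*$ is the rotation by
$90^\circ$. Consequently
\begin{equation}
\frac W\sigma=\int_\Sigma\Big(|dt-*dP|^2+|d\chi|^2+|d\by|^2-|dv|^2\Big)dA\;.
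\end{equation}
The difference $\by-{\bf Y}$ vanishes on the boundary, so its gradient is
orthogonal to that of the harmonic function ${\bf Y}$. Since
$|d{\bf Y}|^2-|dv|^2=p^2\langle dh_1,dh_2\rangle$, we obtain the identity
\begin{equation}
\frac W\sigma=\int_\Sigma\Big(|dt-*dP|^2+|d(\by-{\bf Y})|^2+|d\chi|^2\Big)dA
-p^2G\;.
\label{id}
\end{equation}
By Green's formula, $G=-\int_\Sigma\langle dh_1,dh_2\rangle dA$ is the flux of
$h_2$ through $C_1$. The ends of $\Sigma$ give no boundary terms. They tend to
flat half-strips, on which $h_j$ approach their static linear profiles, so that
$\by-{\bf Y}$ and every integrand in Eq.~(\ref{id}) decay exponentially.

The tunnelling solution, or bounce, is obtained by making the first two squares
vanish. Take the rectangle with $\gamma(\tau)=\rho$, form $v$ and ${\bf Y}$
from its functions $h_j$, and define the surface $X=(x,\by,t)$ by
\begin{equation}
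x=\ell\xi+\frac cs\,v\;,\qquad \by={\bf Y}\;,\qquad
t=c\ell\eta+\frac1s\,\tilde v\;.
\label{sol}
\end{equation}
A tilde denotes the conjugate harmonic function, $d\tilde v=*dv$, which
vanishes at $\eta=0$. Then $\chi=s\ell\xi$, $P=c\ell\xi+v/s$ and
$Dt=-iDP$. By Eq.~(\ref{prod}),
\begin{equation}
(DX)^2=(D\chi)^2+(D{\bf Y})^2-(Dv)^2=s^2\ell^2-p^2\gamma^2=0\;.
\end{equation}
The map is thus conformal as well as harmonic. It describes a minimal surface,
and the two definitions of $h_j$ agree on it.

This surface has the form assumed above. Denoting derivatives by subscripts, we
have $v_\xi>0$, and so $t_\eta=P_\xi>0$ and
\begin{equation}
\frac{\partial(x,t)}{\partial(\xi,\eta)}
=c\ell^2+\frac{1+c^2}s\,\ell v_\xi+\frac c{s^2}(v_\xi^2+v_\eta^2)>0\;.
\end{equation}
The vertical sides are mapped one-to-one onto $C_1$ and $C_2$. At the corners
$t$ diverges logarithmically, and the surface approaches the legs of the tree
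exponentially in $|t|$. On the horizontal sides $\by=0$ and $x=\ell\xi$, so
they are mapped one-to-one onto two hairpin curves, one at $t<0$ and one at
$t>0$. A positive Jacobian and a one-to-one boundary map imply that $\Sigma$ is
a graph over the part of the strip outside the hairpins. The central string
fills their interiors.

On a hairpin $x_\eta=cv_\eta/s$ and $t_\eta=c\ell$, while
$|X_\eta|^2=|X_\xi|^2=\ell^2+v_\eta^2/s^2$. It follows that
\begin{equation}
x_\eta^2+t_\eta^2=c^2|X_\eta|^2\;,\qquad |\by_\eta|=s|X_\xi|\;.
\label{angle}
\end{equation}
The three sheets meet at $120^\circ$, so all the equations of motion hold.
Equation~(\ref{id}) gives the action
\begin{equation}
W=\sigma[s^2\ell^2\tau-p^2g(\tau)]=\sigma p^2F(\rho)\;.
\end{equation}

It remains to check that the half $t\le0$ is an escape path. On $\Sigma$ we
have $|dP|=|dt|\le1$. Extend $P$ to the flat sheet by $P=cx=x/2$. The total
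string length over any interval of $x$ at fixed $t$ is then at least twice the
change of $P$. From $C_1$ to $C_2$ this change is $L_0/2$. Hence
$L(t)\ge L_0$, and $S(T)$ increases to $S(0)=W/2$.

At $t=0$, that is at $\eta=0$, symmetry gives $x_\eta=0$ and $\by_\eta=0$.
There $|X_\xi|=t_\eta=P_\xi$, and so $L(0)=L_0$. The system emerges at rest,
with its initial energy, as two meson strings (Fig.~1c). These strings are
curved, because $L_M<L_0$, and an arbitrarily small deformation shortens them.
Adding this deformation and cutting off the exponential tail at early times, we
obtain decay paths with $\sup S$ arbitrarily close to $W/2$. This proves the
upper bound in Eq.~(\ref{two}).

\section{Competing decay paths}

A single solution does not show that the state is narrow. A faster decay might
break the symmetry, reconnect two legs, or create further junctions. We now
bound the action of an arbitrary decay path from below.

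Replacing $x$ by the nearest point of $[x_1,x_2]$ increases no length or area.
After a further change, which alters $\sup S$ arbitrarily little, we may assume
that the world sheet is polyhedral, is in general position, and touches the
planes $x=x_j$ only along the source lines.

At given $(x,t)$ the strings pierce the transverse plane at points
$\by_1,\dots,\by_N$. These carry fluxes $\pm1$ whose sum is 2 modulo 3. Add one
more point of flux $+1$, at a position which may be chosen freely. Define
$2u(x,t)$ as the least length of a network in the transverse plane which has
these $N+1$ points as its sources.

For $N=1$ we have $u=0$, and for $N=2$ we have $2u=|\by_1-\by_2|$. In
particular $u=a_j/2$ at $x=x_j$. When $(x,t)$ moves, the tracks of the points
$\by_i$ conserve flux modulo 3, including at folds and junctions, and can be
appended to the network. Hence $u$ is a Lipschitz function and
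\begin{equation}
2|\nabla u|\le\sum_i\|J_i\|\;,
\end{equation}
where $\|J_i\|$ is the operator norm of $J_i=\partial\by_i/\partial(x,t)$.
Where $u>0$ there are at least two sheets, and their area per unit $dx\,dt$ is
\begin{equation}
\sum_i\sqrt{\det(1+J_i^TJ_i)}\ \ge\
\Big[N^2+\Big(\sum_i\|J_i\|\Big)^2\Big]^{1/2}\ \ge\ 2\sqrt{1+|\nabla u|^2}\;.
\label{symm}
\end{equation}
Where $u=0$ there is at least one sheet.

We may therefore replace the path by the planar one made of the graphs
$y=\pm u$, with a single sheet where $u=0$. The new path starts from the
untwisted tree with the same $a_1$, $a_2$ and $\ell$. Its action $S_u$
satisfies $S_u(T)\le S(T)$ for every $T$.

The same estimate holds for lengths at fixed $t$. Since
$2\sqrt{1+u_x^2}\ge1+2s|u_x|$, it gives $L\ge b+2s\int|u_x|dx$. If $u$ vanishes
at some $x$, the right side is at least $L_0$. The final network is shorter
than $L_0$, so $u>0$ across the whole strip at late times.

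Now cut the new path at $t=T$ and complete it by reflection in this plane. The
result has the form considered in Section~2, with $W=2S_u(T)$ and $p^2$
replaced by $a_1a_2$. Let $\Sigma_T$ be its upper sheet. This is a Lipschitz
graph over a region with polygonal boundary. Define its conductance by
\begin{equation}
\tau(T)=\min\int_{\Sigma_T}|df|^2dA\;,\qquad
f|_{C_1}=0\;,\quad f|_{C_2}=1\;,
\label{cond}
\end{equation}
with no condition on the junction lines. By reflection, $\tau(T)$ is twice the
corresponding minimum for the part $t<T$, so it does not decrease. It vanishes
at early times, when $C_1$ and $C_2$ are not connected on $\Sigma_T$. It tends
to infinity at late times, when they are joined by an ever longer static strip.

The function $\tau(T)$ is also continuous. Continuity from the left holds
because a weak limit of minimizers is admissible. For continuity from the
right, stretch the minimizer in a thin layer below $T$ so that it also covers a
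thin layer above $T$. The cost is at most a constant times its Dirichlet
integral in the first layer, and tends to zero with the thickness. If the line
$t=T$ contains a vertex of the boundary, we first make $f$ vanish near that
point by a logarithmic cutoff, at an arbitrarily small cost. Thus $\tau(T)$
takes every positive value.

Fix $T$ with $\tau=\tau(T)>0$. Components of $\Sigma_T$ which touch neither
$C_j$ contribute $2\sigma\int(dA-c\,dx\wedge dt)\ge0$ to $W$ and may be dropped.
The remaining component is a quadrilateral with finitely many holes, of which
$C_1$ and $C_2$ are opposite sides.

By the classical slit mapping theorem \cite{Ahl}, such a domain is conformally
equivalent to a rectangle of width 1 and height $\tau$ with horizontal slits,
with $C_1$ and $C_2$ going to the vertical sides. The map is $f+i\tilde f$,
where $f$ is the minimizer in Eq.~(\ref{cond}). The conformal coordinates
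needed for this exist on any Lipschitz graph \cite{AB}.

The function $h_2$ vanishes on the slits. By the maximum principle it is no
larger than the function $h_2$ of the rectangle without slits. Both vanish on
the left side, so their fluxes through it obey $G\le g(\tau)$. Next, $\chi$
changes by $s\ell$ from $C_1$ to $C_2$, so Eq.~(\ref{cond}) gives
$\int|d\chi|^2dA\ge s^2\ell^2\tau$. Equation~(\ref{id}) now yields
\begin{equation}
2S(T)\ \ge\ \sigma\,[s^2\ell^2\tau-a_1a_2\,g(\tau)]\;,\qquad \tau=\tau(T)\;.
\end{equation}
We choose $T$ so that $\tau(T)$ maximizes the right side. By Eq.~(\ref{leg})
this is the lower bound in Eq.~(\ref{two}), and the proof of Eq.~(\ref{main})
is complete.

\section{Tetraquark and pentaquark widths}

Equation~(\ref{leg}) gives $dF/d\rho=2\rho\tau>0$, so the exponent grows with
the distance between the junctions. From $K'\simeq\ln(4/k)$ at $k\to0$ and
$K\simeq\ln(4/k')$ at $k\to1$ we find
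\begin{equation}
F\simeq\frac{\pi\rho^2}{2\ln(1/\rho)}\quad(\rho\to0)\;,\qquad
F\to\frac{4\ln2}\pi\approx0.88\quad(\rho\to1)\;.
\label{lim}
\end{equation}
The exponent stays finite even when the released energy goes to zero.

To first order, the junction mass adds $M$ times the excess length of the
junction lines of the bounce. For $\varphi=0$, Eq.~(\ref{angle}) shows that the
length element on the upper side of the rectangle is $d\tilde y/s$. We use
$y=v+a_1h_1=-v+a_2h_2$. By Eq.~(\ref{g}), $\tilde h_1=-g/2$ at the upper right
corner and $\tilde h_2=g/2$ at the upper left one. If the hairpin is cut at a
large time $T$, then $\tilde v/s=T-c\ell\tau/2$ at both ends, and its length is
$2T-c\ell\tau-(a_1+a_2)g/(2s)$. There are two hairpins, and the junction lines of
the static tree have length $4T$. The width is therefore
\begin{equation}
\ln\frac\Gamma{\sqrt\sigma}=-\sigma a_1a_2F(\rho)
+M\Big[\ell\,\frac K{K'}-\frac{2(a_1+a_2)}{\sqrt3\,\pi}\ln(1-k^2)\Big]
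+O(\ln\sigma a_1a_2)
\label{width}
\end{equation}
for large size at fixed shape. The step from the action to the width is the
standard semiclassical one \cite{Col}. The last term stands for the
fluctuation prefactor, which we have not calculated.

Tetraquarks with unequal legs can be compared with the symmetric ones. If a leg
is prolonged, any decay path of the old tree becomes a decay path of the new
one by adding a static segment, and $S(T)$ does not grow. Thus $B$ cannot
increase with the length of a leg. Let $a_j^+$ and $a_j^-$ be $\sqrt3$ times
the longer and the shorter leg at the $j$-th junction, and let $\varphi$ be the
angle between the planes of the two junctions. Put
$p_+=(a_1^+a_2^+)^{1/2}$ and $p_-=(a_1^-a_2^-)^{1/2}\cos(\varphi/2)$. Then
Eq.~(\ref{two}) gives, for every tetraquark tree with $s\ell<p_-$,
\begin{equation}
\sigma p_+^2F(s\ell/p_+)\ \le\ B\ \le\ \sigma p_-^2F(s\ell/p_-)\;.
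\label{gen}
\end{equation}
As $\ell\to0$ at fixed legs the ratio of the two bounds tends to 1. For all
shapes we obtain the same law,
\begin{equation}
B\simeq\frac{3\pi}8\,\frac{\sigma\ell^2}{\ln(p_+/\ell)}\;.
\end{equation}

A pentaquark decays into a baryon and a meson when $\bar J$ annihilates with
one of the two junctions. Suppose that one of its two diquarks is pointlike.
This diquark is an antitriplet source, so the variational problem is the one
already solved, with the diquark in place of an antiquark.
Equations~(\ref{main}), (\ref{two}) and (\ref{gen}) then hold unchanged. For
five separated quarks, or for any larger tree, we can hold fixed everything
except one inner string and its four neighbours. The upper bound in
Eq.~(\ref{gen}) therefore still holds, for each inner string with $s\ell<p_-$.
We have no matching lower bound in that case.

The result can be tested in quenched lattice QCD with the rectangular geometry
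of Ref.~\cite{BCOS}. There $a_1=a_2=a$, and the tetraquark is metastable for
$a/\sqrt3<b<\sqrt3\,a$. At the upper end of this interval it is degenerate with
two mesons. In this limit $\tau\to\infty$, and the bounce separates into an
instanton and an anti-instanton, each with half of the action. The
semiclassical gap $\Delta$ at the avoided crossing thus obeys
\begin{equation}
\ln\frac\Delta{\sqrt\sigma}\simeq-\frac{2\ln2}\pi\,\sigma a^2\;,
\qquad a\to\infty\;.
\end{equation}
This fixes the large-distance exponent of the tetraquark--meson mixing element
in Hamiltonians of the type used in Ref.~\cite{And}, in the absence of light
quarks. The spatial area between the two configurations is
${\cal S}=5a^2/(2\sqrt3)$, so the area parametrization of Section~1 requires
$\alpha=4\sqrt3\ln2/(5\pi)\approx0.31$. A sudden jump of the strings, as in the
leading order at strong coupling, would give $\alpha=1$.

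Our calculation does not determine the widths of light-quark resonances, whose
quarks move and whose strings are short. It does indicate the scale of the
effect. With $\sigma=0.18$ GeV$^2$, Eqs.~(\ref{two}) and (\ref{lim}) give
$B<4.1\,a_1a_2/{\rm fm}^2$. A factor $e^{-B}=10^{-4}$, the suppression proposed
in Ref.~\cite{SR}, requires $\sqrt{a_1a_2}>1.5$ fm. For pairs of size 0.5 fm the
leading exponent is at most about 1. The semiclassical expansion then fails, and
the string tension supplies no small factor.

In summary, the suppression of junction annihilation in large static
tetraquarks, and in pentaquarks with a pointlike diquark, follows from the
string tension alone. It is exponential in an area, with the exact coefficient
(\ref{F}) for the symmetric planar states. A very small width of a compact
multiquark state would need some further mechanism.

\end{document}
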